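\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Bearing-only Formation Control over General Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with steering a group of agents to a prescribed shape when each agent measures only the directions of some of the others, and sensing is not mutual. Global results are known for undirected graphs and for special directed ones, most of them acyclic. We give a counting condition on the graph which is necessary for local exponential stabilization by any smooth time-invariant controller without communication. We prove that, for a generic shape in any dimension, the same condition is sufficient for global convergence. Two situations are treated. (i) With at least two anchors, a feedback which is linear in the bearings is globally stabilizing. (ii) Without anchors, one agent adds a second step, constrained to a circle, and a single scalar state then gives convergence from every initial position. An example shows a formation which is covered by these results and for which the usual laws are unstable whatever their positive gains.
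\end{abstract}

\maketitle

\section{Introduction}

Teams of aerial or ground robots often have to take a prescribed shape, and a camera is one of the simplest sensors they can carry for this purpose. It gives the direction of a neighbor, called its bearing, but not its distance. When all measurements are mutual, the control problem is well understood. A projection law stabilizes every infinitesimally bearing rigid shape almost globally, up to translation and scale~\cite{ZZ16}, and gradient laws handle formations with leaders~\cite{ZLD19}.

Mutual sensing is hard to maintain with a limited field of view. Without it the closed loop has no gradient structure, and the extension of the theory to directed graphs is singled out as an open problem in the survey~\cite{ZZ19}. One way around the difficulty is to let the agents communicate~\cite{SFZR16}. Another is to measure full relative positions and use the bearing Laplacian~\cite{ZZ15}, although the resulting system can be unstable when the graph has cycles~\cite{SZZ23}.

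With bearings alone, the available results concern particular graphs. Almost global stability is proved in~\cite{TZSZAA19} for leader--first follower graphs, in which each further agent looks at two earlier ones, and in~\cite{SZ25} when it may look at more than two. Acyclic graphs are also used with persistently exciting motions in~\cite{TCHS21}, and with additional ratios of distances in~\cite{MMD24}. Graphs reduced to one directed cycle are studied in~\cite{TMZA18,KT21}. For the related problem with distance constraints, directed graphs with cycles are analyzed locally in~\cite{YADF09} and recently in~\cite{TZDS26}. To our knowledge, it has remained open which directed graphs allow bearing-only stabilization, and whether convergence can then be global.

We answer both questions for generic shapes. The second step of our controller comes from the two-step tilt observer of Benallegue, Benallegue, Cisneros and Chitour~\cite{BBCC20}. Their first step forgets that the unknown is a unit vector and solves a linear problem globally. Their second step, decoupled from the first, is a complementary filter on the sphere in the style of~\cite{MHP08}. Here the first step replaces the bearing equations, which are posed on spheres, by linear equations in the positions. With anchors, this step suffices. Without anchors, it leaves one unconstrained planar vector exactly unchanged, and the second step turns this vector with the same filter. The construction works under a counting condition, which we also prove to be necessary.

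\section{Problem statement}

\subsection{Agents and measurements}

We consider $N\geq3$ agents with positions $p_i\in\R^d$, $d\geq2$, and dynamics $\dot p_i=u_i$. We write $p=(p_1,\dots,p_N)$. Sensing is described by a directed graph $\mathcal G$ on $\{1,\dots,N\}$ without loops. For each arc $(i,j)$, its tail $i$ measures
\begin{equation}
g_{ij}=\frac{p_j-p_i}{\Vert p_j-p_i\Vert}\in\mathbb S^{d-1},
\end{equation}
in a frame whose orientation is common to all agents. The agents measure nothing else and exchange no messages. A \emph{controller} is therefore of the form
\begin{equation}\label{eq:class}
u_i=k_i\big(\zeta_i,(g_{ij})_j\big),\qquad \dot\zeta_i=f_i\big(\zeta_i,(g_{ij})_j\big),
\end{equation}
where $\zeta_i\in\R^{\nu_i}$, the index $j$ runs over the arcs leaving $i$, and $k_i,f_i$ are of class $C^1$. It is \emph{memoryless} if all $\nu_i$ are zero.

A bearing is undefined when two neighbors coincide, and we do not assume that this never happens. At such points we let each undefined bearing range over $\mathbb S^{d-1}$ and take the convex hull of the resulting right-hand sides. A \emph{solution} is any absolutely continuous solution of this differential inclusion. The inclusion is upper semicontinuous with compact convex values, and it is bounded for the controllers designed below, so solutions exist for all $t\geq0$~\cite{Fil88}. Our statements hold for all of them.

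\subsection{Objective and admissible graphs}

Let $p^*$ be a target configuration of distinct points, with bearings $g^*_{ij}$. The maps in (\ref{eq:class}) are required to vanish when $\zeta_i=0$ and $g_{ij}=g_{ij}^*$. Bearings do not depend on translation and scale, so we define
\begin{equation}
\T=\{(a+\lambda p_1^*,\dots,a+\lambda p_N^*)\mid a\in\R^d,\ \lambda>0\}.
\end{equation}
Two cases are considered.
\begin{itemize}
\item In Section~\ref{sec:anchors}, $N_a$ agents called anchors, with $2\leq N_a<N$, are held at their target positions. The goal is to reach $p^*$. We set $R=d(N-N_a)$.
\item In Section~\ref{sec:free}, there are no anchors. The goal is to reach a point of $\T$. We set $R=dN-d-1$. A single leader is covered by this case, as an agent with no outgoing arc.
\end{itemize}
The \emph{goal set} is $\{p^*\}$ or $\T$ respectively, with $\zeta=0$. It is \emph{locally exponentially stable} if each of its points has a neighborhood from which the distance to the goal set is at most $Ce^{-ct}$ times its initial value, for some $c,C>0$.

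We call $\mathcal G$ \emph{admissible} if there is a list of $R$ of its arcs, with repetitions allowed, such that
\begin{enumerate}
\item[(A1)] each agent is the tail of at most $d$ arcs of the list, and each anchor of none;
\item[(A2)] for each set $X$ of at least two agents, at most $d|X|-d-1$ arcs of the list have both ends in $X$.
\end{enumerate}
Condition (A2) is Whiteley's count for parallel drawings~\cite{Whi96}. Each of the two conditions defines a matroid, so admissibility can be decided in polynomial time by matroid intersection.

\begin{thm}\label{th:nec}
For any target $p^*$, the graph is admissible as soon as some controller \eqref{eq:class} achieves one of the following.
\begin{enumerate}
\item With anchors, the goal set is locally asymptotically stable.
\item Without anchors, the goal set is locally exponentially stable.
\end{enumerate}
\end{thm}

Section~\ref{pf:nec} contains the proof. The next two sections establish the converse in global form.

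\subsection{Basic facts and notation}

We use two classical results. Consider a directed multigraph in which each nonempty vertex set $X$ contains both ends of at most $d(|X|-1)$ arcs.
\begin{enumerate}
\item[(F1)] The arcs can be partitioned into $d$ forests, orientations being ignored~\cite{NW64}.
\item[(F2)] If moreover each vertex is the tail of at most $d$ arcs, the forests can be chosen so that each vertex is the tail of at most one arc in each forest~\cite{Fra79}.
\end{enumerate}

Fix an admissible list $(i_m,j_m)$, $1\leq m\leq R$, and write $e_m=p_{j_m}-p_{i_m}$ and $g_m=g_{i_mj_m}$. A star denotes the value at $p^*$. To each arc of the list we attach a normal $n_m\in\R^d$ and a direction of motion $b_m\in\R^d$. Let $\beta_m\in\R^{dN}$ have the component $b_m$ at agent $i_m$ and zero elsewhere, and set
\begin{equation}\label{eq:B}
z_m(p)=n_m^Te_m,\qquad B_{ml}=-z_m(\beta_l).
\end{equation}
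The configurations $(a,\dots,a)$ are called translations. A property holds for \emph{generic} $p^*$ if it holds outside the zero set of a nonzero polynomial.

Without anchors, $R$ is not a multiple of $d$. Hence some agent is the tail of at least one and at most $d-1$ arcs of the list. We call it the \emph{pilot} and put one of its arcs in the last position $R$.

\begin{lem}\label{lem:minors}
Let $\mathcal G$ be admissible and $p^*$ generic. There are vectors $n_m\perp g_m^*$ and $b_m$, $1\leq m\leq R$, such that the following holds.
\begin{enumerate}
\item All leading principal minors of $B$ are equal to one.
\item Without anchors, there is a further direction $b_{R+1}$ of the pilot such that $\beta_1,\dots,\beta_{R+1}$ and the translations span $\R^{dN}$.
\end{enumerate}
\end{lem}

This is proved in Section~\ref{pf:minors}. Genericity is used nowhere else, so the results below apply to every target for which such vectors exist. These vectors are fixed from now on.

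\section{Formations with anchors}\label{sec:anchors}

\subsection{Design of the linear step}

The equation $g_m=g_m^*$ on the sphere implies the linear equation $z_m=0$. The first step aims only at the linear equations with $m\leq M$, where $M=R$ in this section and $M=R-1$ in the next. The controller is
\begin{equation}\label{eq:step1}
u_i=u_i^{\rm lin}=\sum_{m\leq M,\ i_m=i}\mu^m\,b_mn_m^T\,(g_m-g_m^*),
\end{equation}
where $\mu\in(0,1)$ is a gain. It is memoryless, bounded and linear in the bearings.

Set $z=(z_1,\dots,z_M)$. The closed loop has the form
\begin{equation}\label{eq:loop}
\dot p=\sum_{m\leq M}v_m\beta_m+q,
\end{equation}
where $q$ collects any additional velocity. We always have $|v_m|\leq\Vert n_m\Vert\mu^m$, and $v_m=\mu^mz_m/\Vert e_m\Vert$ when $e_m\neq0$.

By Lemma~\ref{lem:minors}, the leading $M\times M$ block of $B$ factors as $LU$, with $L$ lower triangular, $U$ upper triangular, and ones on both diagonals. In the variable $y=L^{-1}z$, the error dynamics is
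\begin{equation}\label{eq:error}
\dot y=-Uv+L^{-1}z(q).
\end{equation}
Choose $\theta\in(0,1)$ such that $\sum_{l<m}|L_{ml}|\theta^{m-l}\leq1/2$ for all $m$, and define
\begin{equation}\label{eq:V}
V=\max_{m\leq M}\theta^m|y_m|.
\end{equation}
This is a norm of $z$ which does not depend on $\mu$.

\subsection{Stability analysis}

\begin{thm}\label{th:anchors}
Let $\mathcal G$ be admissible with anchors and let $p^*$ be generic. For all sufficiently small $\mu$, the controller \eqref{eq:step1} has the following properties.
\begin{enumerate}
\item The point $p^*$ is locally exponentially stable, and every solution converges to it.
\item Suppose instead that the anchors move, that their velocities tend to zero, and that their positions tend to those they have in some $\bar p\in\T$. Then every solution converges to $\bar p$.
\end{enumerate}
\end{thm}

Section~\ref{pf:anchors} contains the proof.

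\begin{rem}\label{rem:lff}
Suppose that $(2,1)$ is an arc and that $\mathcal G$ is admissible with anchors $1$ and $2$. Let these two agents start at any distinct positions, with $u_1=0$ and $u_2=-(I-g_{21}g_{21}^T)g^*_{21}$. Their distance is constant, and $g_{21}\to g_{21}^*$ unless $g_{21}(0)=-g_{21}^*$. Item 2 then gives almost global convergence to $\T$ with a memoryless controller. For generic targets, this extends the convergence results of~\cite{TZSZAA19,SZ25} to graphs with cycles among the other agents.
\end{rem}

The design should be compared with two earlier ideas. Stabilizing a matrix with nonzero leading minors by widely separated gains is due to Fisher and Fuller~\cite{FF58}. It was brought to directed formations in~\cite{YADF09}, where it gives local stability under distance constraints. That argument does not by itself give a global result here. The effective gain of the $m$-th loop is $\mu^m/\Vert e_m\Vert$, and the unknown distances can put these gains in any order. However, bearings are bounded, so the order of the \emph{amplitudes} $\mu^m$ survives, as in Utkin's hierarchy of relay controls~\cite{Utk92}. The function (\ref{eq:V}) exploits the amplitudes far from the target and the gains close to it.

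\section{Formations without anchors}\label{sec:free}

\subsection{Design of the two-step controller}

Linear equations cannot tell $p^*$ from $-p^*$, whose bearings are all reversed. We therefore take $M=R-1$ and keep the last arc for a second step.

Let $\mathcal K=\{p\mid z_1=\dots=z_M=0\}$, which has dimension $d+2$. By Lemma~\ref{lem:minors}, the span of $\beta_1,\dots,\beta_M$ is a complement of $\mathcal K$. Let $Q$ be the projection onto $\mathcal K$ along this span, and define
\begin{equation}
x(p)=e_R(Qp)\in\R^d.
\end{equation}
This is the relative position of the pilot's neighbor once the first $M$ equations are solved. Since $x(\beta_m)=0$ for $m\leq M$, the first step does not change $x$.

If $p\in\mathcal K$ and $e_R(p)=0$, then the $R$ independent forms $z_m$ vanish at $p$. So $p$ is the sum of a translation and a multiple of $p^*$, and this multiple is zero because $e_R^*\neq0$. It follows that the range of $x$ is a plane $\Pi$ containing $g_R^*$, and that $(z,x)\in\R^M\times\Pi$ are linear coordinates of $p$ modulo translations.

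By the second item of Lemma~\ref{lem:minors}, $x(\beta_R)$ and $x(\beta_{R+1})$ form a basis of $\Pi$. Let $\Gamma$ be the $d\times d$ matrix which maps them to $b_R$ and $b_{R+1}$ and vanishes on $\Pi^\perp$. The other agents apply (\ref{eq:step1}), and the pilot applies
\begin{equation}\label{eq:step2}
\begin{cases}
u_{i_R}=u_{i_R}^{\rm lin}+\kappa\,\Gamma\big((I-g_Rg_R^T)g_R^*+w^2g_R^*\big),\\[2pt]
\dot w=-w+\tfrac12(1-g_R^Tg_R^*),
\end{cases}
\end{equation}
with $\kappa=\mu^{M+1}$. The scalar $w$ is initialized in the invariant interval $[-1,1]$. The \emph{memoryless version} is obtained by deleting the second equation and setting $w=0$.

Let $P_\Pi$ be the orthogonal projection onto $\Pi$. The dynamics of $x$ is
\begin{equation}\label{eq:xdot}
\dot x=\kappa P_\Pi\big((I-g_Rg_R^T)g_R^*+w^2g_R^*\big).
\end{equation}
When $z=0$ and $x\neq0$, the measured bearing $g_R$ equals $x/\Vert x\Vert$. For $w=0$, equation (\ref{eq:xdot}) is then the constrained filter of~\cite{BBCC20}: it turns $x$ toward $g_R^*$ and preserves its norm.

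\subsection{Stability analysis}

Let $\mathcal H$ be the set of configurations for which $x$ is a nonpositive multiple of $g_R^*$. It is a closed half of a hyperplane of $\R^{dN}$.

\begin{thm}\label{th:free}
Let $\mathcal G$ be admissible without anchors and let $p^*$ be generic. For all sufficiently small $\mu$, the controller \eqref{eq:step1}, \eqref{eq:step2} has the following properties.
\begin{enumerate}
\item In both versions, the goal set is locally exponentially stable.
\item If $w(0)\in(0,1]$, then for every $p(0)\in\R^{dN}$ and every solution, $p(t)$ converges exponentially to a point of $\T$ and $w(t)$ to zero.
\item Let $K$ be a compact set disjoint from $\mathcal H$. If $\mu$ is small enough, depending on $K$, then in both versions every solution starting in $K$ converges exponentially to a point of $\T$, and the formation never shrinks to a point.
\end{enumerate}
\end{thm}

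Section~\ref{pf:free} contains the proof. The exponential rate depends on the size of the formation, as it must for bounded velocities. Together, Theorems~\ref{th:nec}, \ref{th:anchors} and~\ref{th:free} show that three properties are equivalent for a generic target: the graph is admissible; some controller achieves local exponential stability; some controller achieves it together with convergence from all initial positions.

\begin{rem}
No memoryless controller can achieve item 2. Indeed, a configuration in which all agents coincide is then a constant solution, since the undefined bearings may take their target values. One scalar state is therefore the least possible amount of memory.
\end{rem}

\section{Example}

The following example can be checked by hand. Take $d=2$, the anchors $p_1^*=(1,1)$ and $p_2^*=(2,3)$, and the targets $p_3^*=(0,0)$, $p_4^*=(1,0)$, $p_5^*=(0,1)$. Agents $3,4,5$ form a directed cycle, and each of them also sees one anchor. The six arcs form an admissible list, for which we choose the vectors below, with $\sigma=\pm1$.
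\[
\begin{array}{c|cccccc}
\text{arc}&(3,1)&(3,4)&(4,1)&(4,5)&(5,2)&(5,3)\\\hline
n_m&(1,-1)&(0,1)&(1,0)&(1,1)&(1,-1)&(1,0)\\
b_m&(1,0)&(1,1)&(1,-1)&(0,1)&(0,-1)&(\sigma,\sigma)
\end{array}
\]
Definition (\ref{eq:B}) gives
\[
B_\sigma=\begin{bmatrix}
1&0&0&0&0&0\\
0&1&1&-1&0&0\\
0&0&1&0&0&0\\
0&0&0&1&1&-2\sigma\\
0&0&0&0&1&0\\
-1&-1&0&0&0&\sigma
\end{bmatrix}.
\]
The first five leading minors equal one, and $\det B_\sigma=-\sigma$. With $\sigma=-1$ and $\mu$ small, the controller (\ref{eq:step1}) is thus globally stabilizing. Adding the arc $(2,1)$ and using Remark~\ref{rem:lff} removes the need for anchors.

Now consider any memoryless controller under which each of the agents $3,4,5$ is exponentially stable when all the others are frozen at their targets. This includes the laws $u_i=-\sum_jk_{ij}(I-g_{ij}g_{ij}^T)g_{ij}^*$ and $u_i=\sum_jk_{ij}(g_{ij}-g_{ij}^*)$ of~\cite{ZZ16,ZLD19}, with any positive gains. The linearized closed loop is $\dot z=-B_{+1}Dz$, where $D$ is block diagonal with three $2\times2$ blocks. Stability of each agent alone forces each block to have a positive determinant. Hence $\det(B_{+1}D)<0$, so $B_{+1}D$ has a negative real eigenvalue and the target is unstable. The sign $\sigma=-1$ avoids this obstruction: agent $5$ slowly moves against its own last error, and the reaction of the others around the cycle more than compensates.

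\section{Conclusion}

For generic shapes in any dimension, we have characterized the directed graphs on which a formation can be exponentially stabilized from bearings alone, and shown that convergence can be made global on all of them. A linear step suffices with anchors. Without anchors, it is completed by a constrained step run by one agent.

The gains are computed offline from the whole target, and their separation makes the guaranteed rate small for large groups. Collisions do not affect convergence, but they are not prevented. We have not characterized the stabilizable nongeneric targets. Finally, without anchors and outside the setting of Remark~\ref{rem:lff}, the memoryless version is proved to converge only in the semiglobal sense of item 3 of Theorem~\ref{th:free}.

\section{Appendix}

\subsection{Proof of Theorem~\ref{th:nec}}\label{pf:nec}

Set $\nu=\sum_i\nu_i$. We first find a point $(p,\zeta)$, with distinct positions, at which the Jacobian $J$ of the closed loop has rank at least $R+\nu$.

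With anchors, the state space has dimension $R+\nu$. A $C^1$ vector field maps every neighborhood of an asymptotically stable equilibrium onto a neighborhood of zero~\cite{Bro83}. By Sard's theorem, $J$ is then invertible at points arbitrarily close to $(p^*,0)$.

Without anchors, take the point $(p^*,0)$. The goal set is an open subset of a linear space $E$ of dimension $d+1$. For $T$ large, the time-$T$ flow at least halves the distance to $E$ near this point. Its derivative $e^{TJ}$ fixes every $\xi\in\ker J$, so $\operatorname{dist}(\xi,E)\leq\frac12\operatorname{dist}(\xi,E)$. Thus $\ker J\subset E$, which gives the rank.

Agent $i$ contributes $d+\nu_i$ rows to $J$. Each is a linear combination of the \emph{elementary forms} of this agent. These are the coordinates of $\zeta_i$ and the arc forms $\xi\mapsto n^T(\xi_j-\xi_i)$, where $(i,j)$ is an arc, $n\perp p_j-p_i$, and $\xi_j=0$ if $j$ is an anchor. Choose $R+\nu$ independent rows and expand their exterior product. Some term is nonzero. Hence each chosen row can be replaced by one elementary form of the same agent, with independence preserved.

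The arc forms span a space of dimension at most $R$. The new family therefore consists of all the $\nu$ coordinates and of $R$ arc forms. At most $d$ of these arc forms belong to any one agent, which is (A1). They remain independent when the anchor components are left free. Those with both ends in $X$ depend on $d|X|$ variables and vanish on the translations and on $(p_i)_{i\in X}$, which span a space of dimension $d+1$. This gives (A2).\qed

\subsection{Proof of Lemma~\ref{lem:minors}}\label{pf:minors}

We start without anchors. As is usual in the theory of parallel drawings~\cite{Whi96}, we choose the normals first and the configuration afterwards.

1) Append a copy of arc $R$ as arc $R+1$. By (A1), (A2) and the choice of the pilot, (F2) applies to the extended list. For an arc in the $k$-th forest, let $n_m=b_m$ be the $k$-th coordinate vector of $\R^d$. The matrix (\ref{eq:B}) of order $R+1$ is then $I-S$, where $S_{ml}=1$ if $m$ and $l$ lie in the same forest and $i_l=j_m$, and $S_{ml}=0$ otherwise. Forests have no cycles, so every principal submatrix of $S$ is nilpotent, and every principal minor of $I-S$ is one. These minors are polynomials in $(n,b)$. Hence they are all nonzero for generic $(n,b)$.

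2) Fix $m\leq R$ and append instead a copy of arc $m$, with a normal $a$. Split this list into $d$ forests by (F1), and again use coordinate vectors as normals. The forms $z_1,\dots,z_R,a^Te_m$ are then independent. They are therefore independent for generic $(n,a)$.

3) Fix $(n,b,a)$ with all these properties. The minor of order $R+1=d(N-1)$ is nonzero and the forms $z_m$ vanish on translations, which proves the second item. The common kernel of $z_1,\dots,z_R$ has dimension $d+1$, so it contains some $p^0$ which is not a translation. The $d(N-1)$ forms of step 2 vanish together only on translations. Thus $e_m(p^0)\neq0$ for every $m$.

For a configuration $p$ and $m\leq R$, set
\[
n_m(p)=\Vert e_m(p)\Vert^2n_m-\big(n_m^Te_m(p)\big)e_m(p).
\]
This vector is orthogonal to $e_m(p)$, and $n_m(p^0)$ is a positive multiple of $n_m$. Build $B$ from the $n_m(p)$ and $b_m$. The product of its principal minors is a polynomial in $p$ which is nonzero at $p^0$. So all principal minors are nonzero for generic $p^*$. Multiplying $b_1,\dots,b_R$ in turn by nonzero numbers makes the leading ones equal to one, and preserves the second item.

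4) With anchors, numbered $1,\dots,N_a$, we add auxiliary arcs to the list: $d-1$ copies of $(k,1)$ for $2\leq k\leq N_a$, and one copy of $(k,2)$ for $3\leq k\leq N_a$. The new list has $dN-d-1$ arcs, and each agent is the tail of at most $d$ of them. A set $X$ with at most one anchor contains no auxiliary arc. If $X$ has two or more anchors, its first anchor is the tail of no arc inside $X$, and its second of at most $d-1$. In both cases (A2) holds. Steps 1 to 3 apply to the new list, after reordering, and make all its principal minors nonzero. These include the principal minors of the original list, and we rescale as before.\qed

\subsection{Two estimates for the linear step}

In the rest of the appendix, the positive constants $c$ and $C$, with or without indices, depend only on $p^*$ and the design vectors. They depend neither on $\mu$ nor on the parameters $\rho$ and $\varepsilon$ introduced below.

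\begin{lem}\label{lem:V}
For every $C_0\geq1$ there are $c_1,C_1>0$ with the following property. Let $0<\rho\leq1$ and $0<\mu\leq c_1\rho$. Along any solution of \eqref{eq:loop}, for almost all $t$ and any $r\geq0$:
\begin{enumerate}
\item[(a)] if $V>\rho r$, $\Vert q\Vert\leq C_0\mu^{M+1}$ and $\Vert e_l\Vert\leq C_0(V+r)$ for all $l$, then $\dot V\leq-c_1\rho\mu^M$;
\item[(b)] if $r>0$ and $r/C_0\leq\Vert e_l\Vert\leq C_0r$ for all $l$, then $\dot V\leq-c_1\mu^MV/r+C_1\Vert q\Vert$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a time at which $V$ is differentiable and (\ref{eq:error}) holds. If $V=0$, then $\dot V=0$ and there is nothing to prove. Otherwise let $m$ attain the maximum in (\ref{eq:V}). The nonnegative function $V-\theta^m|y_m|$ vanishes at this time, so $\dot V=\theta^m\operatorname{sgn}(y_m)\dot y_m$.

For $l<m$ we have $|y_l|\leq\theta^{m-l}|y_m|$. Since $z=Ly$, this gives $|z_m-y_m|\leq|y_m|/2$. Hence $z_m$ has the sign of $y_m$ and $|z_m|\geq V/2$. In particular $e_m\neq0$, so the bearing which matters is defined. As $U$ is upper triangular, (\ref{eq:error}) yields
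\begin{equation}\label{eq:key}
\dot V\leq\theta^m\Big(-\frac{\mu^mV}{2\Vert e_m\Vert}+C\sum_{l>m}|v_l|+C\Vert q\Vert\Big).
\end{equation}

In case (a), $\Vert e_m\Vert\leq2C_0V/\rho$, and the last two terms are at most $C\mu^{m+1}$. The bracket is then at most $-\mu^m\big(\rho/(4C_0)-C\mu\big)$. In case (b), $|v_l|\leq C\mu^lV/r$, and the bracket is at most $-\mu^m\big(1/(2C_0)-C\mu\big)V/r+C\Vert q\Vert$. Since $\theta^m\mu^m\geq\theta^M\mu^M$, both claims follow for $c_1$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:anchors}}\label{pf:anchors}

We begin with item 2. Let $r>0$ be the scale factor of $\bar p$, let $q$ be the velocity of the anchors, and let $\delta(t)$ be the norm of their position error. Since $B$ is invertible, $z$ and the anchor positions are linear coordinates on $\R^{dN}$. Also $z(\bar p)=0$. Therefore
\begin{equation}\label{eq:close}
\Vert p-\bar p\Vert\leq C(V+\delta),\qquad\Vert e_l-re_l^*\Vert\leq C(V+\delta).
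\end{equation}
Fix $C_0$ large and $\rho$ small, so that $\delta\leq\rho r$ implies $\Vert e_l\Vert\leq C_0(V+r)$, and $\delta,V\leq\rho r$ imply $r/C_0\leq\Vert e_l\Vert\leq C_0r$. These choices do not depend on $\bar p$. Let $\mu\leq c_1\rho$.

From some time on, $\delta\leq\rho r$ and $\Vert q\Vert\leq\mu^{M+1}$. By Lemma~\ref{lem:V}(a), the solution then enters $\{V\leq\rho r\}$ in finite time and stays there. In this set Lemma~\ref{lem:V}(b) applies, and $q\to0$ gives $V\to0$. By (\ref{eq:close}), $p\to\bar p$.

Item 1 is the case $\bar p=p^*$, $r=1$, $\delta=0$, $q=0$. Then $V$ is equivalent to $\Vert p-p^*\Vert$ and $\dot V\leq-c_1\mu^MV$ on $\{V\leq\rho\}$, which is local exponential stability.\qed

\subsection{Proof of Theorem~\ref{th:free}}\label{pf:free}

Write $g=g_R$ and $g^*=g_R^*$, and complete $g^*$ to an orthonormal basis $(g^*,h)$ of $\Pi$. Set $x=sg^*+\tau h$ and $r=\Vert x\Vert$. For $r>0$, define $\alpha\in(-\pi,\pi]$ by $(s,\tau)=r(\cos\alpha,\sin\alpha)$. In (\ref{eq:loop}), $q$ is the extra velocity of the pilot. The following bounds hold for every value of $g$, hence along every solution:
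\begin{equation}\label{eq:always}
\Vert q\Vert\leq C\kappa,\qquad\Vert\dot x\Vert\leq2\kappa,\qquad\dot s\geq\kappa w^2.
\end{equation}
The coordinates $(z,x)$ are linear, $e_R=x$ when $z=0$, and $p^*/\Vert e_R^*\Vert$ has coordinates $(0,g^*)$. Hence
\begin{equation}\label{eq:geom}
\Vert e_R-x\Vert\leq CV,\qquad\Big\Vert e_l-\frac{s\,e_l^*}{\Vert e_R^*\Vert}\Big\Vert\leq C(V+|\tau|).
\end{equation}
We fix $C_0$ large, and then choose successively $\varepsilon\in(0,\pi/4)$, $\rho\in(0,\varepsilon)$ and $\mu$, each sufficiently small.

1) \emph{The first step brings every solution into a thin cone.} By (\ref{eq:always}) and (\ref{eq:geom}), Lemma~\ref{lem:V}(a) applies whenever $V>\rho r$. There
\[
\frac{d}{dt}(V-\rho r)\leq-c_1\rho\mu^M+2\rho\mu^{M+1}\leq-\tfrac12c_1\rho\mu^M.
\]
So the cone $\mathcal C=\{V\leq\rho r\}$ is forward invariant, and it is reached at a time $T_1\leq2V(0)/(c_1\rho\mu^M)$. Moreover,
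\begin{equation}\label{eq:drift}
\Vert x(t)-x(0)\Vert\leq\frac{4\mu V(0)}{c_1\rho}\quad\text{for }0\leq t\leq T_1.
\end{equation}

2) \emph{The second step turns $x$.} In $\mathcal C$, if $r>0$, then (\ref{eq:geom}) gives $e_R\neq0$ and $\Vert g-x/r\Vert\leq C\rho$. It follows from (\ref{eq:xdot}) that, for $|\alpha|<\pi$,
\[
\big|r\dot\alpha+\kappa(1+w^2)\sin\alpha\big|\leq C\kappa\rho\leq\tfrac12\kappa\sin\varepsilon.
\]
On $\varepsilon<|\alpha|<\pi-\varepsilon$ we thus have
\[
\frac{d|\alpha|}{dt}\leq-\frac{\kappa\sin\varepsilon}{2r},\qquad
\Big|\frac{d\log r}{dt}\Big|\leq\frac{2\kappa}{r}\leq-\frac{4}{\sin\varepsilon}\,\frac{d|\alpha|}{dt}.
\]
The second inequality keeps $r$ between two positive constants, and the first then brings $|\alpha|$ down to $\varepsilon$ in finite time. Consequently, a solution which is in $\mathcal C$ with $r>0$ and $|\alpha|<\pi-\varepsilon$ reaches
\[
\mathcal N=\{r>0,\ V\leq\rho r,\ |\alpha|\leq\varepsilon\}
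\]
without $x$ vanishing. The set $\mathcal N$ is forward invariant, because $r\geq s$, $s$ is nondecreasing, and $|\alpha|$ decreases just above $\varepsilon$.

3) \emph{Convergence in $\mathcal N$.} Set $\eta=(V+|\tau|)/r\leq2\varepsilon$. By (\ref{eq:geom}), in $\mathcal N$ we have $r/C_0\leq\Vert e_l\Vert\leq C_0r$, $\Vert g-g^*\Vert\leq C\eta$ and $g^Tg^*\geq1/2$. Since $(I-gg^T)g^*=(I-gg^T)(g^*-g)$, we obtain
\begin{equation}\label{eq:small}
\Vert q\Vert+\Vert\dot x\Vert\leq C\kappa(\eta+|w|).
\end{equation}
Furthermore,
\[
\dot\tau=-\kappa\frac{g^Tg^*}{\Vert e_R\Vert}\,h^Te_R,\qquad|h^Te_R-\tau|\leq CV,\qquad
0\leq1-g^Tg^*\leq C\eta^2.
\]
With Lemma~\ref{lem:V}(b), these relations give constants $c_2\leq1$ and $C_2$ such that, almost everywhere,
\begin{align*}
\dot V&\leq-c_2\mu^MV/r+C_2\kappa(\eta+|w|),\\
\tfrac{d}{dt}|\tau|&\leq-c_2\kappa\eta+C_2\kappa V/r,\\
\tfrac{d}{dt}|w|&\leq-|w|+C_2\varepsilon\eta.
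\end{align*}
The last line holds trivially in the memoryless version. Set $\Lambda=2(C_2+1)/c_2$ and
\[
W=V+\Lambda(|\tau|+\kappa|w|).
\]
If $C_2\varepsilon\leq c_2/2$ and $\Lambda C_2\mu\leq c_2$, then
\begin{equation}\label{eq:W}
\dot W\leq-\kappa(\eta+|w|).
\end{equation}

Let the solution be in $\mathcal N$ at time $t_0$. By (\ref{eq:small}) and (\ref{eq:W}), $\Vert\dot x\Vert\leq-C\dot W$. Hence, for $t\geq t_0$,
\[
0<s(t_0)\leq s(t)\leq r(t)\leq\bar r:=r(t_0)+CW(t_0).
\]
Then (\ref{eq:W}) gives $\dot W\leq-\Lambda^{-1}\min(1,\kappa/\bar r)\,W$. Thus $W$, $\eta$ and $w$ decay exponentially, and so does $\Vert\dot p\Vert\leq C(\eta+|w|)$. The configuration converges to a point with $z=0$, $\tau=0$ and $s>0$, that is, to a point of $\T$.

The set $\mathcal N$ is a neighborhood of $\T$. On it, $W$ is equivalent to the distance to the goal set, and $\bar r$ is locally bounded. This proves item 1.

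4) \emph{Item 2.} If $w(0)>0$, then $\dot w\geq-w$ keeps $w$ positive, and $s$ is strictly increasing by (\ref{eq:always}). Suppose that $s$ never becomes positive. Then $s<0$ and $r>0$ at all times. After $T_1$ we have $g^Tg^*\leq s/r+C\rho\leq1/2$, so $\dot w\geq-w+1/4$. Hence $\liminf w\geq1/4$ and $s\to+\infty$, a contradiction. At some time the solution is therefore in $\mathcal C$ with $s>0$, so that $|\alpha|<\pi/2$. Steps 2 and 3 apply.

5) \emph{Item 3.} The set $x(K)$ is compact and avoids the half-line $\{\tau=0,\ s\leq0\}$. For $\varepsilon$ and $\delta>0$ small, every point of $\Pi$ within $\delta$ of $x(K)$ has $r>0$ and $|\alpha|<\pi-\varepsilon$. Choose $\rho$ accordingly, and then $\mu$ so small that the bound in (\ref{eq:drift}) is at most $\delta$ on $K$. Steps 2 and 3 apply from time $T_1$. The vector $x$ never vanishes, so the agents never all coincide.\qed

\end{document}
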